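\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Fis}{\operatorname{Fis}}
\newcommand{\HS}{\mathrm{HS}}
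\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Kol}{\mathrm{Kol}}
\newcommand{\W}{\mathrm{W}}

\title[Resonances and optimal Gaussian approximation]
{Resonances and optimal Gaussian approximation for vectors of complex Wiener--It\^o integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05, 60H05; Secondary 60H07, 60G22}
\keywords{Complex Wiener--It\^o integrals, optimal rates, cumulants, Sobolev norms, relative entropy, Wasserstein distances, Malliavin calculus}

\begin{document}

\begin{abstract}
We determine, up to constants, the distance between a Gaussian law and a vector of real or complex multiple Wiener--It\^o integrals of arbitrary orders. Besides the covariance error, the third moments and the fourth-moment defect, the rate contains one mixed moment for each way of writing the bidegree of a coordinate as a sum of bidegrees of coordinates and their conjugates. These resonant moments can have arbitrarily high order, and moments of lower order cannot replace them. The bounds are two-sided and non-asymptotic. They cover Sobolev norms, total variation, Kolmogorov and Wasserstein distances, relative entropy and Fisher information. For Wasserstein distances we also allow degenerate covariances. For finite sums of chaoses, four moments give the optimal rate in degree two, whereas in degree three no finite number of moments even characterizes the normal law. An application to complex fractional Gaussian noise gives a natural example in which a resonant moment determines the rate.
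\end{abstract}
\maketitle

\section*{Notations}
\begin{center}
\begin{tabular}{@{}r p{0.72\textwidth}@{}}
$Z,\ W$ :& a complex isonormal process over $\mathfrak H$ and its real counterpart over $\mathfrak K$.\\
$I_{p,q},\ \mathscr H_{p,q}$ :& the complex multiple integral and chaos of bidegree $(p,q)$.\\
$I_k,\ \mathcal H_k,\ H_k$ :& the real multiple integral, chaos and monic Hermite polynomial of order $k$.\\
$\cP_Q$ :& $\mathcal H_1\oplus\cdots\oplus\mathcal H_Q$, the centered polynomials of degree at most $Q$.\\
$\widetilde F$ :& $(\mathrm{Re}\,F_1,\mathrm{Im}\,F_1,\ldots,\mathrm{Re}\,F_d,\mathrm{Im}\,F_d)$.\\
$N_\Sigma,\ \phi_\Sigma$ :& a centered Gaussian vector with covariance $\Sigma$, and its density.\\
$\mathcal S_\lambda$ :& the symmetric matrices with spectrum in $[\lambda,\lambda^{-1}]$, $0<\lambda\le1$.\\
$[n]^k$ :& the ordered multi-indices $\alpha\in\{1,\ldots,n\}^k$, of length $|\alpha|=k$.\\
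$\partial_\alpha,\ \xi^\alpha$ :& $\partial_{\alpha_1}\cdots\partial_{\alpha_k}$ and $\xi_{\alpha_1}\cdots\xi_{\alpha_k}$.
\end{tabular}
\end{center}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The complex multiple integrals of It\^o \cite{Ito} decompose the functionals of a complex Gaussian field according to a bidegree $(p,q)$. Statistics computed from a single field usually have different bidegrees: a sample mean and a higher sample moment already do. Their joint asymptotic normality is described by the fourth moment theorems of Nualart and Peccati \cite{NuPe} and Peccati and Tudor \cite{PT}, and by the complex version in \cite{CL}. This paper concerns the exact speed of convergence.

When all coordinates have the same order, the speed is given by the third and fourth cumulants. For one real integral this was shown by Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP} in a smooth distance, by Nourdin and Peccati \cite{NP15} in total variation, and by Ebina, Nourdin and Peccati \cite{ENP} in Sobolev norms. Vectors in a single chaos were treated by Chen \cite{Chen} and by Chen, Chen and Liu \cite{CCLreal}. The last three authors then proved in \cite[Theorem~1.1]{CCL} that, along a sequence of complex integrals $F$ of fixed bidegree with a non-degenerate Gaussian limit $N_\Sigma$, the Sobolev, total variation, Kolmogorov and $1$-Wasserstein errors all have the order of
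\begin{equation}\label{eq:old}
\max\bigl\{|\E[F^3]|,\ |\E[F^2\overline F]|,\ \E|F|^4-2(\E|F|^2)^2-|\E[F^2]|^2\bigr\}+\|\Cov(\widetilde F)-\Sigma\|_{\HS}.
\end{equation}
They left open the case of vectors with several bidegrees, and suggested that order relations between the bidegrees should matter there \cite[Remark~3.14]{CCL}.

For such vectors four moments are not enough. To see why in the real case, let $G_1\in\mathcal H_1$ be standard normal and let $G_2=Y+\tau H_4(G_1)$, where $Y\in\mathcal H_4$ is independent of $G_1$ and very close to normal. The perturbation changes the moments of order at most four by $O(\tau^2)$, but $\E[G_2G_1^4]=24\tau$. The cause is the relation $4=1+1+1+1$ between the orders. We prove that relations of this kind are the only new obstruction.

Let $F=(F_1,\ldots,F_d)$ with $F_j=I_{p_j,q_j}(f_j)$. Put $\mathcal I:=\{\pm1,\ldots,\pm d\}$ and
\[
F_{-j}:=\overline{F_j},\qquad b_j:=(p_j,q_j),\qquad b_{-j}:=(q_j,p_j),\qquad 1\le j\le d.
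\]
A \emph{resonance of length} $\ell\ge2$ is a tuple $(j;i_1,\ldots,i_\ell)\in\mathcal I^{\ell+1}$, repetitions allowed, such that
\[
b_j=b_{i_1}+\cdots+b_{i_\ell}.
\]
With the convention $\max\emptyset=0$, define
\begin{align*}
\Delta_{4,\C}(F)&:=\E|F|^4-(\E|F|^2)^2-\sum_{j,k=1}^d\bigl(|\E[F_j\overline{F_k}]|^2+|\E[F_jF_k]|^2\bigr),\\
M_\C(F)&:=\max\Bigl\{\max_{i,j,k\in\mathcal I}|\E[F_iF_jF_k]|,\ \Delta_{4,\C}(F),\ \max_{\text{resonances}}\bigl|\E[\overline{F_j}F_{i_1}\cdots F_{i_\ell}]\bigr|\Bigr\},\\
R_\C(F,\Sigma)&:=M_\C(F)+\|\Cov(\widetilde F)-\Sigma\|_{\HS}.
\end{align*}
We write $d_{\W_s}$ for the $s$-Wasserstein distance, and $\Ent$ and $\Fis$ for relative entropy and relative Fisher information; see Subsection~\ref{sec:distances}. The notation $A\asymp A'$ means $cA'\le A\le CA'$. Here and below, the positive constants $c,C,\varepsilon_0$ depend only on the parameters that are declared fixed in the statement at hand.

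\begin{theorem}\label{thm:main}
Fix $d,Q\in\N$, $\lambda\in(0,1]$, $m\in\N\cup\{0\}$, $r\in[1,\infty]$ and $s\in[1,\infty)$. Let $F_j=I_{p_j,q_j}(f_j)$ with $1\le p_j+q_j\le Q$ for $1\le j\le d$, and let $\Sigma\in\mathcal S_\lambda$ have size $2d$.
\begin{enumerate}[(i)]
\item Without any further assumption,
\[
d_\TV(\widetilde F,N_\Sigma)\asymp d_\Kol(\widetilde F,N_\Sigma)\asymp 1\wedge d_{\W_s}(\widetilde F,N_\Sigma)\asymp 1\wedge R_\C(F,\Sigma).
\]
\item There is $\varepsilon_0>0$ such that, if $R_\C(F,\Sigma)\le\varepsilon_0$, then $\widetilde F$ has a density $p_F\in W^{m,r}(\R^{2d})\cap C^1(\R^{2d})$ and
\[
\|p_F-\phi_\Sigma\|_{W^{m,r}}\asymp\sqrt{\Ent(\widetilde F\,|\,N_\Sigma)}\asymp\sqrt{\Fis(\widetilde F\,|\,N_\Sigma)}\asymp R_\C(F,\Sigma).
\]
\end{enumerate}
\end{theorem}

For $d=1$ there is no resonance and $R_\C$ equals \eqref{eq:old}. Convergence in law to $N_\Sigma$ implies convergence in Kolmogorov distance, hence $R_\C\to0$ by (i). Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{CCL}. Its real form, Theorem~\ref{thm:real}, extends the main result of \cite{CCLreal} to arbitrary orders. We comment on three further points.

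First, the general estimates available for different orders were upper bounds, of order $\Delta_4^{1/2}$ at best in Wasserstein distances \cite{NPR,NR,ChenLi} and of order $\Delta_4|\log\Delta_4|$ in entropy \cite{NPS}, where $\Delta_4$ is the fourth-moment defect. Campese \cite{Campese} obtained matching lower bounds under additional conditions on the kernels. The statements on entropy, Fisher information and $d_{\W_s}$ for $s>1$ appear to be new even for one real integral. For instance, in an odd chaos with unit variance, entropy and Fisher information have the exact order $\kappa_4^2$ as the fourth cumulant $\kappa_4$ tends to zero, while \cite{NN,HMP} give $O(\kappa_4)$.

Second, the number of moments in Theorem~\ref{thm:main} is the smallest possible. If $\ell_*$ is the greatest length of a resonance, $R_\C$ uses moments up to order $\max\{4,\ell_*+1\}$. Proposition~\ref{prop:sharp} shows, for every list of bidegrees that are not all of total order one, that this order cannot be lowered.

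Third, for Wasserstein distances the non-degeneracy of $\Sigma$ can be dropped. Theorem~\ref{thm:degenerate} gives a two-sided estimate whose constants do not depend on $\Sigma$ at all.

It is natural to ask whether the coordinates must lie in single chaoses, or whether finitely many moments give a common optimal rate for all polynomial vectors of bounded degree. The answer is positive in degree two and negative from degree three on. Let $\cK_J(G,\Sigma)$ be the largest absolute difference between corresponding joint cumulants of $G$ and $N_\Sigma$ of order at most $J$.

\begin{theorem}\label{thm:poly}
\begin{enumerate}[(i)]
\item Fix $n\in\N$, $\lambda\in(0,1]$ and $s\in[1,\infty)$. For $G\in\cP_2^n$ and $\Sigma\in\mathcal S_\lambda$,
\[
d_\TV(G,N_\Sigma)\asymp d_\Kol(G,N_\Sigma)\asymp1\wedge d_{\W_s}(G,N_\Sigma)\asymp1\wedge\cK_4(G,\Sigma).
\]
\item For every $k\in\N$ there is a non-Gaussian $U\in\cP_3$ whose first $k$ moments are those of a standard normal variable $N$.
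\item There are $U_\nu\in\cP_3$ of unit variance, converging in law to $N$, such that $d_\TV(U_\nu,N)/d_{\W_1}(U_\nu,N)\to\infty$.
\end{enumerate}
\end{theorem}

Basse-O'Connor, Kramer-Bang and Svendsen \cite{BKS} proved a fourth moment theorem for sums of two chaoses of opposite parity, and observed that the fourth moment does not suffice for general sums. Part (i) gives the optimal rate for the orders $1$ and $2$, in any dimension. Part (ii) shows that no finite number of moments suffices in general.

In Section~\ref{sec:app} we compute the joint rate for the sample mean and the $\ell$-th sample moment of a complex fractional Gaussian noise. For strong enough dependence, it is given by a resonant moment of order $\ell+1$.

The proofs build on several earlier ideas. We use the cumulant expansion of Noreddine and Nourdin \cite{NoNo} and, as in \cite{BBNP}, bound its remainder by products of contraction norms. Regularity comes from the superconvergence theorem of Herry, Malicet and Poly \cite{HMP}. Lower bounds are read off an expansion by equivalence of norms in finite dimension, as in \cite{CCLreal,CCL}. Scalar Edgeworth expansions of all orders in total variation are due to Mansanarez, Poly and Swan \cite{MPS} for one chaos and to Mansanarez \cite{Man} for finite sums; Proposition~\ref{prop:poly} is a multivariate relative of the latter result. The step that identifies the rate is combinatorial. A connected diagram with two disjoint edges contributes $O(\Delta_4)$, and a connected graph without two disjoint edges is a triangle or a star. Triangles give the third moments and stars give the resonances.

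Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} expands the density and the score, proves Theorems~\ref{thm:main} and~\ref{thm:poly}, and ends with the proofs of the auxiliary lemmas. Section~\ref{sec:app} contains the application.

\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite{CL,Ito,NPbook,Nualart}.

\subsection{Complex integrals and the associated real chaoses}

Let $Z$ be a complex isonormal process over a separable complex Hilbert space $\mathfrak H$, so that $\E[Z(h)Z(g)]=0$ and $\E[Z(h)\overline{Z(g)}]=\langle h,g\rangle$. Its real and imaginary parts generate a real isonormal process $W$ over a real Hilbert space $\mathfrak K$. We take these spaces infinite-dimensional and enlarge them when independent Gaussian variables are needed. One has $\overline{\mathscr H_{p,q}}=\mathscr H_{q,p}$, and the real and imaginary parts of an element of $\mathscr H_{p,q}$ lie in $\mathcal H_{p+q}$ \cite[Theorem~3.3]{CL}. Replacing $Z$ by $e^{\ii\theta}Z$ preserves its law and multiplies $I_{p,q}(f)$ by $e^{\ii(p-q)\theta}$. Hence
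\begin{equation}\label{eq:charge}
\E[F_{i_1}\cdots F_{i_k}]=0\quad\text{unless the two entries of }b_{i_1}+\cdots+b_{i_k}\text{ are equal.}
\end{equation}

By hypercontractivity, all $L^s$ norms with $1\le s<\infty$ and all Malliavin--Sobolev norms are equivalent on $\R\oplus\cP_Q$. By the Paley--Zygmund inequality, a tight sequence in $\cP_Q$ is therefore bounded in every $L^s$. In particular, convergence in law in $\cP_Q^n$ implies convergence of all moments.

For $G\in\cP_Q^n$ write $G_i=\sum_{k=1}^QI_k(g_{i,k})$ with symmetric kernels, and set
\[
\Lambda(G):=\sum_{i,j=1}^n\ \sum_{k,l=1}^Q\ \sum_{\substack{1\le r\le k\wedge l\\ 2r<k+l}}\|g_{i,k}\otimes_rg_{j,l}\|^2,
\]
where $\otimes_r$ is the contraction of $r$ pairs of variables. We call $G$ a \emph{chaos vector} if $G_i\in\mathcal H_{k_i}$ for some orders $k_1,\ldots,k_n\in\{1,\ldots,Q\}$.

\subsection{Distances and cumulants}\label{sec:distances}

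The distances $d_\TV$ and $d_\Kol$ are the suprema of $|\mathbb P(X\in A)-\mathbb P(Y\in A)|$ over Borel sets and over orthants $\prod_i(-\infty,x_i]$, respectively. The distance $d_{\W_s}$ is the infimum of $\|X-Y\|_s$ over couplings. If $G$ has a $C^1$ density $p$, then
\[
\Ent(G\,|\,N_\Sigma):=\int p\log\frac p{\phi_\Sigma},\qquad
\Fis(G\,|\,N_\Sigma):=\int_{\{p>0\}}\Bigl|\nabla\log\frac p{\phi_\Sigma}\Bigr|^2p.
\]
For $\Sigma\in\mathcal S_\lambda$, the Pinsker and logarithmic Sobolev inequalities give
\begin{equation}\label{eq:LSI}
2d_\TV(G,N_\Sigma)^2\le\Ent(G\,|\,N_\Sigma)\le\frac1{2\lambda}\Fis(G\,|\,N_\Sigma).
\end{equation}
For a function $h$ on $\R^n$ and $a\in\N$, put
\[
|h|_a:=\max_{|\alpha|\le a}\sup_{x}(1+|x|)^a|\partial_\alpha h(x)|.
\]
On the functions with $\int h=0$ and $|h|_{m+n+2}<\infty$ we use the four norms
\begin{equation}\label{eq:norms}
\begin{gathered}
\|h\|_{W^{m,r}}:=\sum_{|\alpha|\le m}\|\partial_\alpha h\|_{L^r},\qquad\|h\|_\TV:=\tfrac12\|h\|_{L^1},\\
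\|h\|_\Kol:=\sup_x\Bigl|\int_{\prod_i(-\infty,x_i]}h\Bigr|,\qquad\|h\|_{\W_1}:=\sup_{\operatorname{Lip}(g)\le1}\Bigl|\int gh\Bigr|.
\end{gathered}
\end{equation}
Each is at most $C|h|_{m+n+2}$. Applied to a difference of densities, the last three give the distances of the same name.

Let $\kappa_\alpha(G)$ be the joint cumulant of $G_{\alpha_1},\ldots,G_{\alpha_k}$ and put $\widetilde\kappa_\alpha:=\kappa_\alpha(G)-\kappa_\alpha(N_\Sigma)$. For centered $G$ and $J\ge2$, set
\[
\cK_J=\cK_J(G,\Sigma):=\max_{2\le|\alpha|\le J}|\widetilde\kappa_\alpha|,\qquad
\mathcal E_J:=\sum_{k=2}^J\frac{(-1)^k}{k!}\sum_{\alpha\in[n]^k}\widetilde\kappa_\alpha\,\partial_\alpha\phi_\Sigma.
\]
The array $(\widetilde\kappa_\alpha)$ is symmetric, and distinct partial derivatives of $\phi_\Sigma$ are linearly independent. For each norm in \eqref{eq:norms}, $\|\mathcal E_J\|_*$ is thus a positive continuous function of $(\Sigma,\widetilde\kappa)$ on the compact set where $\Sigma\in\mathcal S_\lambda$ and $\max|\widetilde\kappa_\alpha|=1$. By homogeneity,
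\begin{equation}\label{eq:finite-dim}
\|\mathcal E_J\|_*\asymp\cK_J,\qquad\Sigma\in\mathcal S_\lambda.
\end{equation}

For a chaos vector $G$ define
\begin{align*}
\Delta_4(G)&:=\sum_{i,j=1}^n\kappa_{(i,i,j,j)}(G)=\E|G|^4-\E|N_{\Cov(G)}|^4,\\
M(G)&:=\max\Bigl\{\max_{i,j,l}|\E[G_iG_jG_l]|,\ \Delta_4(G),\ \max_{\substack{\ell\ge2\\k_j=k_{i_1}+\cdots+k_{i_\ell}}}|\E[G_jG_{i_1}\cdots G_{i_\ell}]|\Bigr\},\\
R(G,\Sigma)&:=M(G)+\|\Cov(G)-\Sigma\|_\HS.
\end{align*}
For $U=I_k(u)$ and $V=I_l(v)$, it is shown in \cite[Section~3]{NR} that
\begin{align*}
\Cov(U^2,V^2)&=k!\,l!\sum_{r=1}^{k\wedge l}\binom kr\binom lr\|u\otimes_rv\|^2\\
&\quad+\sum_{r=1}^{k\wedge l}r!^2\binom kr^2\binom lr^2(k+l-2r)!\,\|u\widetilde\otimes_rv\|^2,
\end{align*}
where the tilde denotes symmetrization. The terms with $r=k=l$ add up to $2(\E[UV])^2$, and removing them leaves the joint cumulant of $U,U,V,V$. Consequently, with constants depending only on $Q$,
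\begin{equation}\label{eq:Lambda-Delta}
\Delta_4(G)\asymp\Lambda(G)\qquad\text{for every chaos vector }G.
\end{equation}

\subsection{Malliavin calculus on the real Gaussian space}

Let $D$, $\delta$ and $L^{-1}$ be the derivative, the divergence and the pseudo-inverse of the Ornstein--Uhlenbeck generator of $W$. Let $\gamma_G:=(\langle DG_i,DG_j\rangle)_{i,j}$. We say that $G$ satisfies $\mathcal A(P,B)$ if
\[
\E|G|^2+\E[(\det\gamma_G)^{-P}]\le B.
\]

\begin{lemma}\label{lem:IBP}
Fix $n,k\in\N$ and $t\in(1,\infty)$. There is $P=P(n,k,t)\ge1$ with the following property. Fix also $Q,Q'\in\N$ and $B>0$. If $G\in\cP_Q^n$ satisfies $\mathcal A(P,B)$, then
\[
|\E[U\partial_\alpha g(G)]|\le C\|U\|_2\|g(G)\|_t
\]
for all $U\in\R\oplus\cP_{Q'}$, $|\alpha|\le k$ and $g\in C_b^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Suppose first that $\det\gamma_G$ has all negative moments. By \cite[Proposition~2.1.4]{Nualart}, $\E[U\partial_\alpha g(G)]=\E[g(G)\Theta]$ for a weight $\Theta$. Its $L^{t/(t-1)}$ norm is bounded by a Sobolev norm of $U$ times powers of a Sobolev norm of $G$ and of one negative moment of $\det\gamma_G$, all exponents depending only on $n,k,t$. The equivalence of norms gives the claim. In general, apply this to $G+\eta N_{I_n}$ with $N_{I_n}$ independent, whose Malliavin matrix is $\gamma_G+\eta^2I_n$, and let $\eta\to0$.
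\end{proof}

\begin{theorem}[{\cite[Theorem~4]{HMP}}]\label{thm:HMP}
Let $k_1,\ldots,k_n\ge1$ and let $G_\nu\in\prod_i\mathcal H_{k_i}$ converge in law to $N_{I_n}$. Then $\limsup_\nu\E[(\det\gamma_{G_\nu})^{-P}]<\infty$ for every $P\ge1$.
\end{theorem}

For $G\in\cP_Q^n$ define the polynomials
\[
\Gamma_{(i)}:=G_i,\qquad\Gamma_{(\alpha,j)}:=\langle DG_j,-DL^{-1}\Gamma_\alpha\rangle,
\]
and put $\theta_J:=\max_{|\alpha|=J+1}\|\Gamma_\alpha\|_2$. By \cite{NoNo},
\begin{equation}\label{eq:cumulant-Gamma}
\kappa_{(i,\alpha_1,\ldots,\alpha_k)}(G)=\sum_{\pi\in S_k}\E\bigl[\Gamma_{(i,\alpha_{\pi(1)},\ldots,\alpha_{\pi(k)})}\bigr].
\end{equation}
The duality between $D$ and $\delta$ gives
\[
\E[\Gamma_\alpha g(G)]=\E[\Gamma_\alpha]\E[g(G)]+\sum_j\E[\Gamma_{(\alpha,j)}\partial_jg(G)].
\]
Iterating and using \eqref{eq:cumulant-Gamma}, we obtain for $J\ge2$ and $g\in C_b^\infty(\R^n)$
\begin{equation}\label{eq:Stein}
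\begin{aligned}
\E\bigl[G_ig(G)-(\Sigma\nabla g)_i(G)\bigr]
&=\sum_{k=1}^{J-1}\frac1{k!}\sum_{\alpha\in[n]^k}\widetilde\kappa_{(i,\alpha)}\E[\partial_\alpha g(G)]\\
&\quad+\sum_{\alpha\in[n]^J}\E[\Gamma_{(i,\alpha)}\partial_\alpha g(G)].
\end{aligned}
\end{equation}

\section{Density expansions and optimal Gaussian approximation}\label{sec:main}

\subsection{Expansion of the density and of the score}

Under a finite non-degeneracy assumption, \eqref{eq:Stein} controls both the density and its logarithmic derivative.

\begin{proposition}\label{prop:expansion}
Fix $n,Q,a\in\N$, $J\ge2$, $\lambda\in(0,1]$ and $s\in(1,\infty)$. There is $P\ge1$ such that the following holds for every fixed $B$. If $G\in\cP_Q^n$ satisfies $\mathcal A(P,B)$ and $\Sigma\in\mathcal S_\lambda$, then $G$ has a density $p\in C^a(\R^n)$ and
\begin{equation}\label{eq:expansion}
|p-\phi_\Sigma-\mathcal E_J|_a\le C(\cK_J^2+\theta_J).
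\end{equation}
Moreover, $V:=\Sigma\nabla\log(p/\phi_\Sigma)(G)$ satisfies, for all $g\in C_b^\infty(\R^n)$,
\begin{equation}\label{eq:score}
\E[Gg(G)-\Sigma\nabla g(G)]=\E[Vg(G)],\qquad\|V\|_s\le C(\cK_J+\theta_J).
\end{equation}
\end{proposition}

\begin{proof}
We start with an estimate for the operator $\mathcal D:=\nabla+\Sigma\xi$. If $\psi$ is smooth and $\psi(0)=0$, then
\begin{equation}\label{eq:ODE}
|\psi|_k\le C|\mathcal D\psi|_{2k+1},\qquad k\in\N.
\end{equation}
Indeed, integration along rays gives
\[
\psi(\xi)=\int_0^1e^{-(1-t^2)\xi^\top\Sigma\xi/2}\,\xi\cdot(\mathcal D\psi)(t\xi)\dd t.
\]
Using the Gaussian factor for $t\le1/2$ and the decay of $\mathcal D\psi$ for $t\ge1/2$, we get $|\psi(\xi)|\le C|\mathcal D\psi|_{2k+1}(1+|\xi|)^{-2k}$. Since $\nabla\psi=\mathcal D\psi-\Sigma\xi\psi$, a derivative of $\psi$ of order at most $k$ is a combination of $\psi$ and of derivatives of $\mathcal D\psi$ of order less than $k$, with polynomial coefficients of degree at most $k$. This proves \eqref{eq:ODE}.

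Let $\varphi$ and $\varphi_0$ be the characteristic functions of $G$ and $N_\Sigma$, and put
\[
\Pi(\xi):=\sum_{k=2}^J\frac1{k!}\sum_{\alpha\in[n]^k}\widetilde\kappa_\alpha(\ii\xi)^\alpha,\qquad
w_j(\xi):=\ii\sum_{\alpha\in[n]^J}(\ii\xi)^\alpha\,\E[\Gamma_{(j,\alpha)}e^{\ii\xi\cdot G}].
\]
Taking $g(x)=e^{\ii\xi\cdot x}$ in \eqref{eq:Stein} gives $\mathcal D\varphi=\varphi\nabla\Pi+w$. As $\mathcal D\varphi_0=0$,
\begin{equation}\label{eq:two-ODE}
\mathcal D(\varphi-\varphi_0)=\varphi\nabla\Pi+w,\qquad
\mathcal D(\varphi-\varphi_0-\varphi_0\Pi)=(\varphi-\varphi_0)\nabla\Pi+w.
\end{equation}
Differentiating $\E[Ue^{\ii\xi\cdot G}]$ in $\xi$ multiplies $U$ by a monomial in $G$, and powers of $\xi$ are absorbed by Lemma~\ref{lem:IBP}. Thus $|\varphi|_k\le C$ and $|w|_k\le C\theta_J$ for any prescribed $k$, provided $P$ is large enough. By \eqref{eq:ODE}, the first identity in \eqref{eq:two-ODE} gives $|\varphi-\varphi_0|_k\le C(\cK_J+\theta_J)$, again for any prescribed $k$ and $P$ large enough. Since $\cK_J\le C$, the second identity then gives
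\[
|\varphi-\varphi_0-\varphi_0\Pi|_{a+n+1}\le C(\cK_J^2+\theta_J).
\]
The Fourier transform of $\mathcal E_J$ is $\varphi_0\Pi$, so Fourier inversion yields the density and \eqref{eq:expansion}.

Finally, let $t=s/(s-1)$. By Lemma~\ref{lem:IBP}, the right-hand side of \eqref{eq:Stein} is at most $C(\cK_J+\theta_J)\|g(G)\|_t$ in absolute value. Duality in $L^t(p\dd x)$ provides a function $v$ such that \eqref{eq:score} holds with $V=v(G)$. Testing against $g\in C_c^\infty(\R^n)$ shows that $vp=xp+\Sigma\nabla p$ almost everywhere, which identifies $v$.
\end{proof}

\subsection{Optimal Gaussian approximation}

We need three lemmas, which are proved in Subsection~\ref{sec:aux}. The first contains the combinatorial part of the argument.

\begin{lemma}\label{lem:diagram}
Fix $n,Q\in\N$, $J\ge2$ and $B>0$. Let $G\in\cP_Q^n$ with $\E|G|^2\le B$.
\begin{enumerate}[(i)]
\item One has $\theta_J\le C\Lambda(G)^{J/(2Q)}$.
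\item If $G$ is a chaos vector and $J\ge\max\{4,Q+1\}$, then $\cK_J(G,\Sigma)\asymp R(G,\Sigma)$ for every covariance matrix $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:transport}
Let $s\in(1,\infty)$ and let $X=(X',X'')$ be a random vector with all moments finite, where $X'$ may be absent. Let $N_S$ be independent of $X$ and of the same dimension as $X''$. Suppose that $V\in L^s$ satisfies
\[
\E[X''g(X)-S\nabla_{x''}g(X)]=\E[Vg(X)],\qquad g\in C_b^\infty.
\]
Then $d_{\W_s}\bigl(X,(X',N_S)\bigr)\le\|V\|_s$.
\end{lemma}

\begin{lemma}\label{lem:complex}
Fix $d,Q\in\N$. For $F$ as in Theorem~\ref{thm:main}, $\widetilde F$ is a chaos vector and $M(\widetilde F)\asymp M_\C(F)$.
\end{lemma}

\begin{theorem}\label{thm:real}
Fix $n,Q\in\N$, and fix $\lambda,m,r,s$ as in Theorem~\ref{thm:main}. For every chaos vector $G\in\cP_Q^n$ and every $\Sigma\in\mathcal S_\lambda$, both assertions of Theorem~\ref{thm:main} hold with $G$, $R(G,\Sigma)$ and $\R^n$ in place of $\widetilde F$, $R_\C(F,\Sigma)$ and $\R^{2d}$. Moreover, if $R(G,\Sigma)\le\varepsilon_0$, the identity in \eqref{eq:score} holds with $\|V\|_s\le CR(G,\Sigma)$.
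\end{theorem}

\begin{proof}
Write $R=R(G,\Sigma)$. For chaos vectors $G_\nu\in\cP_Q^n$ and matrices $\Sigma_\nu\to\Sigma$ in $\mathcal S_\lambda$, we have
\begin{equation}\label{eq:qualitative}
R(G_\nu,\Sigma_\nu)\to0\quad\Longleftrightarrow\quad G_\nu\xrightarrow{\mathrm{law}}N_\Sigma.
\end{equation}
Indeed, either condition bounds $\E|G_\nu|^2$. By Lemma~\ref{lem:diagram}(ii), the first is then equivalent to the convergence of all cumulants, and so is the second.

Set $J=4Q$ and $a=m+n+2$, and let $P$ be given by Proposition~\ref{prop:expansion} for the exponent $s\vee2$. We claim that there are $\varepsilon_0$ and $B$ such that $R\le\varepsilon_0$ implies $\mathcal A(P,B)$. Otherwise there is a sequence with $R(G_\nu,\Sigma_\nu)\to0$ and $\E[(\det\gamma_{G_\nu})^{-P}]\to\infty$. Along a subsequence the orders are constant and $\Sigma_\nu$ converges. Different chaoses are orthogonal, so $\Cov(G_\nu)^{-1/2}$ only mixes coordinates of equal order. Hence $\Cov(G_\nu)^{-1/2}G_\nu$ is a chaos vector, and it converges in law to $N_{I_n}$ by \eqref{eq:qualitative}. Its Malliavin determinant is $\det\gamma_{G_\nu}/\det\Cov(G_\nu)$. This contradicts Theorem~\ref{thm:HMP} and proves the claim.

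Suppose $R\le\varepsilon_0$. By Lemma~\ref{lem:diagram} and \eqref{eq:Lambda-Delta},
\[
\cK_J\asymp R,\qquad\theta_J\le C\Delta_4(G)^2\le CR^2.
\]
For each norm in \eqref{eq:norms}, \eqref{eq:finite-dim} and \eqref{eq:expansion} now give
\[
cR-CR^2\le\|p-\phi_\Sigma\|_*\le CR.
\]
After decreasing $\varepsilon_0$, the Sobolev norm and the distances $d_\TV$, $d_\Kol$, $d_{\W_1}$ are all comparable to $R$. By \eqref{eq:score}, $\|V\|_{s\vee2}\le CR$. Lemma~\ref{lem:transport} gives $d_{\W_1}\le d_{\W_s}\le d_{\W_{s\vee2}}\le CR$. Also $\Fis(G\,|\,N_\Sigma)=\E|\Sigma^{-1}V|^2\le CR^2$. Together with \eqref{eq:LSI} and $d_\TV\ge cR$, this gives both bounds for the entropy and the Fisher information.

It remains to prove (i) when $R>\varepsilon_0$. All four quantities are at most $1$, so it suffices to bound the distances below by a constant. If this failed, a subsequence would satisfy $\Sigma_\nu\to\Sigma$, $G_\nu\to N_\Sigma$ in law and $R(G_\nu,\Sigma_\nu)>\varepsilon_0$, contrary to \eqref{eq:qualitative}.
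\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:real} to $G=\widetilde F$ and use Lemma~\ref{lem:complex}.
\end{proof}

We next remove the assumption $\Sigma\in\mathcal S_\lambda$ for Wasserstein distances. Let $G$ be a chaos vector. Let $\Sigma$ be any positive semidefinite matrix with $\Sigma_{ij}=0$ whenever $k_i\ne k_j$. Every covariance matrix of a vector with these orders has this form, and so does every limit of such matrices. For a single complex integral the condition is empty.

Choose an orthonormal eigenbasis $e_1,\ldots,e_n$ of $\Sigma$, with eigenvalues $\sigma_1^2\ge\cdots\ge\sigma_n^2$ and $\sigma_i\ge0$, such that each $e_i$ is supported on coordinates of a single order. Put $X_i:=e_i\cdot G$. When $\sigma_i>0$, define the chaos vector
\[
Y^{(i)}:=(X_1/\sigma_1,\ldots,X_i/\sigma_i)
\]
and let $R_i:=R(Y^{(i)},\mathrm{Id})$, where $\mathrm{Id}$ is the identity matrix of size $i$.

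\begin{theorem}\label{thm:degenerate}
Fix $n,Q\in\N$ and $s\in[1,\infty)$. For all $G$ and $\Sigma$ as above,
\[
d_{\W_s}(G,N_\Sigma)\asymp\sum_{i:\,\sigma_i>0}\sigma_i\,(1\wedge R_i)+\sum_{i=1}^n\bigl|\|X_i\|_2-\sigma_i\bigr|.
\]
\end{theorem}

\begin{proof}
After a rotation, we compare $X=(X_i)$ with $(\sigma_iN_i)$, where the $N_i$ are independent standard normal variables, independent of $G$. For the upper bound we may assume $s>1$. Replacing the coordinates one at a time, from the last to the first, gives
\[
d_{\W_s}(G,N_\Sigma)\le\sum_{i=1}^n\omega_i,\qquad
\omega_i:=d_{\W_s}\bigl((X_1,\ldots,X_i),(X_1,\ldots,X_{i-1},\sigma_iN_i)\bigr).
\]
Suppose that $\sigma_i>0$ and $R_i\le\varepsilon_0$. Let $V_i$ be the last coordinate of the vector $V$ that Theorem~\ref{thm:real} associates with $Y^{(i)}$. Lemma~\ref{lem:transport} applies to $(X_1,\ldots,X_i)$ with $X''=X_i$, $S=\sigma_i^2$ and the variable $\sigma_iV_i$. Hence $\omega_i\le C\sigma_iR_i$. In the remaining cases we use
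\[
\omega_i\le\|X_i\|_s+\sigma_i\|N_i\|_s\le C\sigma_i+C\bigl|\|X_i\|_2-\sigma_i\bigr|.
\]
This proves the upper bound.

For the lower bound put $\omega:=d_{\W_1}(G,N_\Sigma)$. If $\sigma_i>0$, the map $x\mapsto\sigma_i(x_1/\sigma_1,\ldots,x_i/\sigma_i)$ is $1$-Lipschitz. Theorem~\ref{thm:real} therefore gives
\[
\omega\ge\sigma_i\,d_{\W_1}(Y^{(i)},N_{\mathrm{Id}})\ge c\sigma_i(1\wedge R_i).
\]
Choose $c_0\in(0,1]$ such that $\|U\|_1\ge c_0\|U\|_2$ on $\cP_Q$. If $\|X_i\|_2\ge2\sigma_i/c_0$, then
\[
\omega\ge\|X_i\|_1-\sigma_i\ge\frac{c_0}2\|X_i\|_2\ge\frac{c_0}2\bigl|\|X_i\|_2-\sigma_i\bigr|.
\]
Otherwise $\sigma_i>0$ and $t:=\|X_i\|_2/\sigma_i<2/c_0$. Since $|t-1|\le|t^2-1|\le R_i$, we get $\sigma_i|t-1|\le C\sigma_i(1\wedge R_i)\le C\omega$.
\end{proof}

\subsection{Sharpness and finite sums of chaoses}

Given the bidegrees, let $\ell_*$ be the greatest length of a resonance, with $\ell_*=0$ if there is none. Put $J_*:=\max\{4,\ell_*+1\}$. The moments of order less than $J_*$ do not determine the rate.

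\begin{proposition}\label{prop:sharp}
Fix bidegrees $b_1,\ldots,b_d$, not all of total order one, and let $\Sigma=\frac12I_{2d}$. There are vectors $F^{(\nu)}$ with these bidegrees such that
\[
0<R_\C(F^{(\nu)},\Sigma)\to0,\qquad\cK_{J_*-1}(\widetilde F^{(\nu)},\Sigma)\le CR_\C(F^{(\nu)},\Sigma)^2.
\]
\end{proposition}

\begin{proof}
Let $Z_{j,t,u}$ be independent standard complex Gaussian variables in $\mathscr H_{1,0}$. For $T\in\N$ set
\[
X_j:=\frac1{\sqrt T}\sum_{t=1}^T\ \prod_{u=1}^{p_j}Z_{j,t,u}\prod_{u=1}^{q_j}\overline{Z_{j,t,-u}}\in\mathscr H_{p_j,q_j}.
\]
As $T\to\infty$, $X$ converges in law to a vector $\zeta$ of independent standard complex Gaussian variables. The $X_j$ are independent and rotation invariant, with $\E|X_j|^2=1$. Hence $X$ and $\zeta$ have the same moments up to order three, while
\[
\Delta_{4,\C}(X)=\frac1T\sum_{j=1}^d(2^{p_j+q_j}-2)>0.
\]
This settles the case $J_*=4$.

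Otherwise take a resonance $(j;i_1,\ldots,i_\ell)$ with $\ell=\ell_*$. By conjugation we may assume $j>0$. Note that $|i_v|\ne j$ for all $v$. Let $Y\in\mathscr H_{p_j,q_j}$ be the term of highest order in the chaos expansion of $X_{i_1}\cdots X_{i_\ell}$. Let $\mathsf H(\zeta)$ be the Wick product of $\zeta_{i_1},\ldots,\zeta_{i_\ell}$, that is, their product minus its projection on the polynomials in $\zeta,\overline\zeta$ of degree less than $\ell$.

We claim that $Y-\mathsf H(X)\to0$ in $L^2$. The product formula expands $X_{i_1}\cdots X_{i_\ell}$ over diagrams, in the sense of Subsection~\ref{sec:aux}. Since $\Lambda(\widetilde X)\to0$, \eqref{eq:matching} shows that a diagram is negligible unless it consists of isolated vertices and fully contracted pairs. Up to $o(1)$ in $L^2$, the product is therefore a sum over partial pairings, each contributing the covariances of the pairs times the highest-order term of the unpaired factors. Wick's formula for $\zeta$ has the same form and the same covariances, so the claim follows by induction on the number of factors.

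For $\tau\in(0,1]$, let $F$ be obtained from $X$ by adding $\tau Y$ to the $j$-th coordinate. As $T\to\infty$, its moments converge to those of the vector $\zeta^\tau$ obtained by adding $\tau\mathsf H(\zeta)$ to $\zeta_j$. As $\mathsf H(\zeta)$ is orthogonal to polynomials of degree less than $\ell$, the moments of $\zeta^\tau$ of order at most $\ell$ have no term linear in $\tau$. They thus differ from those of $\zeta$ by $O(\tau^2)$. On the other hand,
\[
\E\bigl[\overline{\zeta^\tau_j}\,\zeta^\tau_{i_1}\cdots\zeta^\tau_{i_\ell}\bigr]=\tau\,\E|\mathsf H(\zeta)|^2>0.
\]
Take $\tau=1/\nu$ and let $T=T_\nu\to\infty$ fast enough. Then $\cK_\ell\le C\nu^{-2}$ and $R_\C\ge c\nu^{-1}$, and $R_\C\to0$ by \eqref{eq:qualitative}.
\end{proof}

We turn to vectors whose coordinates are finite sums of chaoses. The density may now be unbounded arbitrarily close to the normal law, as for $N+\tau H_2(N)$; see \cite{HMP}. We therefore leave Sobolev norms aside. The other distances can be handled by adding a small noise and localizing, a standard device; see, for example, \cite{BCP}.

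\begin{proposition}\label{prop:poly}
Fix $n,Q,j\in\N$, $B>0$, $\lambda\in(0,1]$ and $s\in[1,\infty)$, and let $J=2jQ$. If $G\in\cP_Q^n$, $\E|G|^2\le B$ and $\Sigma\in\mathcal S_\lambda$, then, for $*\in\{\TV,\Kol,\W_1\}$,
\[
\bigl|d_*(G,N_\Sigma)-\|\mathcal E_J\|_*\bigr|\le C\bigl(\cK_J^2+\Lambda(G)^j\bigr),\qquad
d_{\W_s}(G,N_\Sigma)\le C\bigl(\cK_J+\Lambda(G)^j\bigr).
\]
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(G)$. The left-hand sides are bounded, so we may assume that $\cK_J+\Lambda$ is small. Then $\E\gamma_G\ge\Cov(G)\ge\frac\lambda2I_n$. Put $\Xi:=\|\gamma_G-\E\gamma_G\|_\HS$ and $A:=\{\Xi>\lambda/8\}$. The product formula gives $\E[\Xi^2]\le C\Lambda$. By hypercontractivity and Markov's inequality, $\mathbb P(A)\le C_k\Lambda^k$ for every $k$.

Let $\eta:=\Lambda^j$ and $G':=G+\eta N_{I_n}$, with $N_{I_n}$ independent of $W$. For every $P$,
\[
\E[(\det\gamma_{G'})^{-P}]\le C_P+\eta^{-2nP}\mathbb P(A)\le C_P',
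\]
the term with $\mathbb P(A)$ being absent if $\Lambda=0$. Moreover $\Lambda(G')=\Lambda$, and the cumulants of $G'$ and $G$ differ only by $\eta^2I_n$ in order two. Proposition~\ref{prop:expansion} and Lemmas~\ref{lem:diagram}(i) and~\ref{lem:transport} thus give both estimates for the distances between $G'$ and $N_\Sigma$.

Clearly $d_{\W_s}(G,G')\le C\eta$. Since $d_\Kol\le d_\TV$, it remains to show that $d_\TV(G,G')\le C\eta$. Let $\Psi\in[0,1]$ be a fixed smooth function of $\Xi^2$ that equals $1$ off $A$ and vanishes when $\Xi\ge\lambda/4$. Where $\Psi\ne0$ we have $\gamma_G\ge\frac\lambda4I_n$. Hence $u_i:=\Psi\sum_l(\gamma_G^{-1})_{il}DG_l$ is bounded in $\mathbb D^{1,2}(\mathfrak K)$, and
\[
|\E[\Psi\partial_ig(G)]|=|\E[g(G)\delta(u_i)]|\le C\|g\|_\infty,\qquad g\in C_b^\infty(\R^n).
\]
Applied to translates of $g$, this gives $|\E[\Psi(g(G+y)-g(G))]|\le C|y|\|g\|_\infty$ for $y\in\R^n$. Averaging over $y=\eta N_{I_n}$, we get $d_\TV(G,G')\le C\eta+C\,\mathbb P(A)\le C\eta$.
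\end{proof}

The negative results rest on the following fact, proved in Subsection~\ref{sec:aux}.

\begin{lemma}\label{lem:onto}
For every $J\ge3$, the map $U\mapsto(\kappa_3(U),\ldots,\kappa_J(U))$ from $\cP_3$ to $\R^{J-2}$ is onto. Here $\kappa_k(U)$ is the $k$-th cumulant of $U$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
(i) As at the end of the proof of Theorem~\ref{thm:real}, the distances are bounded below when $\cK_4$ is, because convergence in law implies convergence of moments. So let $\cK_4$ be small. For a unit vector $x$ write $x\cdot G=I_1(h)+I_2(A)$ and regard $A$ as a self-adjoint operator. Diagonalizing $A$ gives
\[
\kappa_k(x\cdot G)=2^{k-1}(k-1)!\operatorname{tr}A^k+2^{k-3}k!\,\langle h,A^{k-2}h\rangle,\qquad k\ge3.
\]
For $k=4$ both terms are non-negative. As $\|A\|_{\mathrm{op}}\le C$, it follows that
\[
|\kappa_k(x\cdot G)|\le C_k\kappa_4(x\cdot G)\le C_k'\cK_4\quad(k\ge4),\qquad\|A\|_{\mathrm{op}}^4\le C\cK_4.
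\]
By polarization, $\cK_{16}\asymp\cK_4$. Each contraction in $\Lambda(G)$ is a second-order kernel acting as an operator on a kernel of bounded norm, so $\Lambda(G)\le C\cK_4^{1/2}$. Proposition~\ref{prop:poly} with $Q=2$ and $j=4$, together with \eqref{eq:finite-dim}, proves the claim.

(ii) For $k\ge3$, Lemma~\ref{lem:onto} and a rescaling give $U^{(k)}\in\cP_3$ of unit variance with
\[
\kappa_i(U^{(k)})=0\quad(3\le i<k),\qquad\kappa_k(U^{(k)})\ne0.
\]
This variable is not Gaussian, and its first $k-1$ moments are those of $N$.

(iii) Let $S_T$ be the sum of $T$ independent copies of $U^{(k)}$, built on orthogonal subspaces of $\mathfrak K$, divided by $\sqrt T$. Then $\Lambda(S_T)=\Lambda(U^{(k)})/T$ and $\kappa_i(S_T)=T^{1-i/2}\kappa_i(U^{(k)})$. Proposition~\ref{prop:poly} with $Q=3$ and $j=k$ gives
\[
\lim_{T\to\infty}T^{k/2-1}d_*(S_T,N)=\frac{|\kappa_k(U^{(k)})|}{k!}\|\phi^{(k)}\|_*,
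\]
where $\phi$ is the standard normal density. Hence
\[
\lim_{T\to\infty}\frac{d_\TV(S_T,N)}{d_{\W_1}(S_T,N)}=\frac{\|\phi^{(k)}\|_{L^1}}{2\|\phi^{(k-1)}\|_{L^1}}.
\]
These ratios are unbounded in $k$, since $\|\phi^{(k)}\|_{L^1}\ge\sup_\xi|\xi|^ke^{-\xi^2/2}=(k/e)^{k/2}$ grows faster than any exponential. A diagonal choice of $k$ and $T$ completes the proof.
\end{proof}

\subsection{Auxiliary estimates}\label{sec:aux}

Let $u_1,\ldots,u_k$ be symmetric kernels. A \emph{diagram} $\mathsf G$ is a multigraph without loops on $\{1,\ldots,k\}$ in which the degree of each vertex $v$ is at most the order of $u_v$. It is \emph{complete} if equality holds at every vertex. Let $u_{\mathsf G}$ be the tensor obtained from $u_1\otimes\cdots\otimes u_k$ by contracting a variable of $u_v$ with a variable of $u_w$ for each edge $vw$. Let $r_{vw}$ be the number of edges between $v$ and $w$. If $\mathsf M$ is a set of disjoint pairs of adjacent vertices, then
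\begin{equation}\label{eq:matching}
\|u_{\mathsf G}\|\le\prod_{\{v,w\}\in\mathsf M}\|u_v\otimes_{r_{vw}}u_w\|\prod_{v\text{ not covered by }\mathsf M}\|u_v\|.
\end{equation}
To see this, first perform the contractions inside the pairs of $\mathsf M$. Then merge the resulting tensors one at a time, contracting all edges between the two tensors being merged. By the Cauchy--Schwarz inequality, the norm after each merger is at most the product of the two norms.

\begin{proof}[Proof of Lemma~\ref{lem:diagram}]
For symmetric kernels $u,v$ of orders $k,l\ge1$, the product formula gives
\[
\langle DI_l(v),-DL^{-1}I_k(u)\rangle=l\sum_{r=1}^{k\wedge l}(r-1)!\binom{k-1}{r-1}\binom{l-1}{r-1}I_{k+l-2r}(u\widetilde\otimes_rv).
\]
If $u$ is the symmetrization of $u_{\mathsf G}$, then $u\widetilde\otimes_rv$ is an average of symmetrizations of tensors $u_{\mathsf G'}$. Here $\mathsf G'$ is obtained by attaching to $\mathsf G$, with $r\ge1$ edges, a new vertex carrying the kernel $v$. By induction, $\Gamma_\alpha$ is a linear combination of the multiple integrals of the symmetrized $u_{\mathsf G}$. In this combination $\mathsf G$ runs over \emph{connected} diagrams on $|\alpha|$ vertices whose $i$-th vertex carries a kernel of $G_{\alpha_i}$. The coefficients and the number of terms are bounded in terms of $|\alpha|$ and $Q$. Only complete diagrams contribute to $\E[\Gamma_\alpha]$.

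In a connected diagram with at least three vertices, no two kernels are contracted with each other in all the variables of both. Every contraction in \eqref{eq:matching} therefore occurs in $\Lambda(G)$, and
\begin{equation}\label{eq:matching-Lambda}
\|u_{\mathsf G}\|\le C\Lambda(G)^{|\mathsf M|/2}.
\end{equation}

(i) If $|\alpha|=J+1$, a spanning tree of $\mathsf G$ has $J$ edges and degrees at most $Q$. Proceeding outward from a root, we can color its edges with $Q$ colors so that edges with a common vertex have different colors. Some color class $\mathsf M$ has at least $J/Q$ edges. Since $\Lambda(G)\le C$, the claim follows from \eqref{eq:matching-Lambda}.

(ii) Call $\alpha$ with $|\alpha|\ge3$ resonant if one of the orders $k_{\alpha_v}$ equals the sum of the others. In that case
\begin{equation}\label{eq:resonant}
\kappa_\alpha(G)=\E\Bigl[\prod_wG_{\alpha_w}\Bigr].
\end{equation}
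Indeed, express the cumulant as a sum over partitions of products of moments. If a partition has several blocks, the block containing $v$ has zero expectation, because $G_{\alpha_v}$ is orthogonal to polynomials of degree less than $k_{\alpha_v}$. A resonant index has length at most $Q+1$. Third moments are cumulants, and $\Delta_4(G)$ is a sum of cumulants. Hence $R\le C\cK_J$.

Conversely, $|\widetilde\kappa_\alpha|\le R$ if $|\alpha|\le3$, and also if $\alpha$ is resonant, by \eqref{eq:resonant}. Let $|\alpha|\ge4$ and let $\alpha$ be non-resonant. By \eqref{eq:cumulant-Gamma}, $\kappa_\alpha(G)$ is a bounded linear combination of numbers $u_{\mathsf G}$ with $\mathsf G$ complete and connected. Suppose that such a $\mathsf G$ has no two disjoint edges. A family of pairwise intersecting two-element sets either is a triangle or has a common point. As $\mathsf G$ is connected and has at least four vertices, all its edges pass through one vertex $v$. By completeness, $k_{\alpha_v}$ is then the sum of the other orders, which was excluded. Thus \eqref{eq:matching-Lambda} applies with $|\mathsf M|=2$, and \eqref{eq:Lambda-Delta} gives
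\begin{equation}\label{eq:nonresonant}
|\kappa_\alpha(G)|\le C\Delta_4(G).
\end{equation}
Hence $\cK_J\le CR$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
We apply the semigroup argument of Otto and Villani \cite{OV}, see also \cite{LNP}, in the variables $x''$ only. Let
\[
X_t:=\bigl(X',\,e^{-t}X''+\sqrt{1-e^{-2t}}\,N_S\bigr),
\]
let $\mu_t$ be its law, and let $\mathsf P_t$ be the corresponding semigroup. Its generator is $\operatorname{div}_{x''}(S\nabla_{x''})-x''\cdot\nabla_{x''}$. For $g\in C_c^\infty$, the hypothesis applied to the components of $\nabla_{x''}\mathsf P_tg$ gives
\[
\frac{\mathrm d}{\mathrm dt}\E[g(X_t)]=-\E[V\cdot\nabla_{x''}\mathsf P_tg(X)]=-e^{-t}\E\bigl[\E[V|X]\cdot\nabla_{x''}g(X_t)\bigr].
\]
Conditioning on $X_t$ shows that $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$ for a field with $\|v_t\|_{L^s(\mu_t)}\le e^{-t}\|V\|_s$. By \cite[Theorem~8.3.1]{AGS}, a weakly continuous solution of this equation satisfies $d_{\W_s}(\mu_0,\mu_T)\le\int_0^T\|v_t\|_{L^s(\mu_t)}\dd t$. Let $T\to\infty$, noting that $X_T\to(X',N_S)$ in $L^s$.
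\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complex}]
The real and imaginary parts of $F_j$ lie in $\mathcal H_{p_j+q_j}$, and Wick's formula gives $\Delta_4(\widetilde F)=\Delta_{4,\C}(F)$. The pairs $(\mathrm{Re}\,F_j,\mathrm{Im}\,F_j)$ and $(F_j,F_{-j})$ are related by a fixed invertible linear map. Hence the maxima of third moments in $M(\widetilde F)$ and $M_\C(F)$ are comparable. For the same reason, the last maximum in $M(\widetilde F)$ is comparable to the maximum of $|\E[\overline{F_j}F_{i_1}\cdots F_{i_\ell}]|$ over the tuples with $\ell\ge2$ for which the entries of $b_j-b_{i_1}-\cdots-b_{i_\ell}$ have sum zero. By \eqref{eq:charge}, such a moment vanishes unless these two entries are also equal. Both are then zero, so the tuple is a resonance.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onto}]
We first show that each $\kappa_k$, $k\ge3$, takes both signs on $\cP_3$. Let $N\in\mathcal H_1$ be standard normal and put
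\[
U_t:=\sum_{r=1}^3\frac{a_rt^{r-1}}{r!}H_r(N),\qquad(a_1,a_2,a_3):=(1,x,-y).
\]
We compute the leading term of $\kappa_k(U_t)$ as $t\to0$; expansions of this type go back to \cite{JM}. By the diagram formula \cite[Chapter~7]{PTq}, the joint cumulant of $H_{r_1}(N),\ldots,H_{r_k}(N)$ counts the pairings of half-edges, $r_v$ of them at vertex $v$, that produce a connected graph without loops. Connectedness requires $\sum_v(r_v-1)\ge k-2$. Equality holds exactly for trees, and each labeled tree with these degrees comes from $\prod_vr_v!$ pairings. Therefore
\[
\kappa_k(U_t)=t^{k-2}\mathsf T_k(x,y)+O(t^{k-1}),
\]
where $\mathsf T_k$ is the sum of $\prod_va_{\deg v}$ over the labeled trees on $k$ vertices with degrees at most three. Such a tree with $i$ vertices of degree three has $i+2$ leaves. By Cayley's formula, there are $(k-2)!/\prod_v(r_v-1)!$ trees with prescribed degrees $r_v$. Thus
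\[
\mathsf T_k(x,y)=k!\,(k-2)!\sum_{0\le2i\le k-2}\frac{(-y/2)^i\,x^{k-2-2i}}{i!\,(i+2)!\,(k-2-2i)!},
\]
and consequently
\[
\int_0^\infty\mathsf T_k(x,y)\,y^2e^{-y}\dd y=k!\,H_{k-2}(x).
\]
The polynomial $H_{k-2}$ takes both signs. Hence so does $\mathsf T_k$, and so does $\kappa_k(U_t)$ for small $t>0$.

Let $\mathcal C\subset\R^{J-2}$ be the range of the map in the lemma. It contains $0$. Adding independent variables shows that it is closed under addition, and rescaling shows that it is stable under $(z_k)\mapsto(t^kz_k)$. Suppose that a nonzero linear form $\sum_kc_kz_k$ is non-negative on $\mathcal C$, and let $k$ be the largest index with $c_k\ne0$. Letting $t\to\infty$ gives $c_k\kappa_k\ge0$ on $\cP_3$, contradicting the first step. A convex cone other than $\R^{J-2}$ lies in a closed half-space, so the convex cone generated by $\mathcal C$ is $\R^{J-2}$.

Next, $\mathcal C$ contains a ball $B(z,\rho)$. Indeed, for independent standard normal $N_i$, the cumulants of $\sum_{i=1}^{J-2}x_iH_2(N_i)$ are $2^{k-1}(k-1)!\sum_ix_i^k$. The Jacobian of this map is a nonzero multiple of $\prod_ix_i^2\prod_{i<l}(x_l-x_i)$, so the inverse function theorem applies.

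Write $-z=\sum_it_iz^{(i)}$ as a finite sum with $t_i\ge0$ and $z^{(i)}\in\mathcal C$. For any $w\in\R^{J-2}$ and $T\in\N$,
\[
w-\sum_i\lfloor Tt_i\rfloor z^{(i)}=Tz+O(1)\qquad(T\to\infty).
\]
For large $T$ this point lies in $B(Tz,T\rho)$, which is contained in $\mathcal C$ by additivity. Adding back $\sum_i\lfloor Tt_i\rfloor z^{(i)}\in\mathcal C$ gives $w\in\mathcal C$.
\end{proof}

\section{Application to complex fractional Gaussian noise}\label{sec:app}

We apply Theorem~\ref{thm:main} to two statistics of the same stationary sequence. The rate is stated first, and the moment estimates behind it follow.

\subsection{Optimal Gaussian approximation}

Fix an integer $\ell\ge2$ and $H\in(\frac12,1-\frac1{2\ell})$, and put $\beta:=2-2H\in(1/\ell,1)$. Let $Z_t=Z(h_t)$, $t\in\N$, be the increments of a complex fractional Brownian motion with Hurst index $H$. Thus $\E[Z_tZ_u]=0$ and $\E[Z_t\overline{Z_u}]=\rho(t-u)$, where
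\[
\rho(k)=\tfrac12\bigl(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\bigr)\asymp(1+|k|)^{-\beta}.
\]
Consider the normalized sample mean and $\ell$-th sample moment
\[
F_T=(F_{T,1},F_{T,2}):=\Bigl(T^{-H}\sum_{t=1}^TZ_t,\ T^{-1/2}\sum_{t=1}^TZ_t^\ell\Bigr).
\]
Their bidegrees are $(1,0)$ and $(\ell,0)$. Set
\[
v:=\ell!\sum_{k\in\mathbb Z}\rho(k)^\ell,\qquad\Sigma_\infty:=\tfrac12\operatorname{diag}(1,1,v,v),
\]
and
\[
\tau(T):=\begin{cases}T^{-\beta},&(\ell-2)\beta\ge1,\\T^{(1-\ell\beta)/2},&(\ell-2)\beta<1.\end{cases}
\]

\begin{theorem}\label{thm:fgn}
Fix $\ell,H$ as above and $m,r,s$ as in Theorem~\ref{thm:main}. For all large $T$, $\widetilde F_T$ has a density $p_T$, and for $d_*\in\{d_\TV,d_\Kol,d_{\W_s}\}$,
\begin{gather*}
\|p_T-\phi_{\Sigma_\infty}\|_{W^{m,r}}\asymp d_*(\widetilde F_T,N_{\Sigma_\infty})\asymp\tau(T),\\
\Ent(\widetilde F_T\,|\,N_{\Sigma_\infty})\asymp\Fis(\widetilde F_T\,|\,N_{\Sigma_\infty})\asymp\tau(T)^2.
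\end{gather*}
\end{theorem}

\subsection{Quantitative estimates}

Put $A_r(T):=\sum_{|k|<T}\rho(k)^r$.

\begin{lemma}\label{lem:fgn}
Fix $\ell,H$ as above. For $T\ge2$,
\begin{gather*}
\E[\overline{F_{T,2}}F_{T,1}^\ell]\asymp T^{(1-\ell\beta)/2},\qquad\Delta_{4,\C}(F_T)\asymp T^{-\beta}A_{\ell-1}(T),\\
\|\Cov(\widetilde F_T)-\Sigma_\infty\|_\HS\le CT^{-\beta}A_{\ell-1}(T).
\end{gather*}
\end{lemma}

\begin{proof}
Write $A_r=A_r(T)$. Uniformly in $1\le t\le T$, we have $\sum_{u=1}^T\rho(t-u)^r\asymp A_r$ for $1\le r\le\ell$. In particular,
\[
c_t:=\E[F_{T,1}\overline{Z_t}]\asymp T^{-H}A_1\asymp T^{-\beta/2}.
\]
In Wick's formula only pairings of a $Z$ with a $\overline Z$ contribute. Hence $\E[\overline{F_{T,2}}F_{T,1}^\ell]=\ell!\,T^{-1/2}\sum_tc_t^\ell$, which proves the first estimate.

Let $\chi_{jk}$ be the joint cumulant of $F_{T,j},\overline{F_{T,j}},F_{T,k},\overline{F_{T,k}}$. Since $F_{T,1}$ is Gaussian, $\Delta_{4,\C}(F_T)=2\chi_{12}+\chi_{22}$. The diagram formula gives
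\begin{align*}
\chi_{12}&=\frac{\ell\,\ell!}T\sum_{t,u=1}^Tc_tc_u\rho(t-u)^{\ell-1}\asymp T^{-\beta}A_{\ell-1},\\
\chi_{22}&=\frac{\ell!^2}{T^2}\sum_{r=1}^{\ell-1}\binom\ell r^2\sum_{t_1,\ldots,t_4=1}^T\rho(t_1-t_2)^r\rho(t_2-t_3)^{\ell-r}\rho(t_3-t_4)^r\rho(t_4-t_1)^{\ell-r}.
\end{align*}
By H\"older's inequality, the sum of the last two factors over $t_4$ is at most $\sum_k\rho(k)^\ell<\infty$. The remaining sum is at most $TA_rA_{\ell-r}$. As $r\mapsto\log A_r$ is convex, $A_rA_{\ell-r}\le A_1A_{\ell-1}$. Therefore $0\le\chi_{22}\le CT^{-\beta}A_{\ell-1}$, and the second estimate follows.

Finally, $\E|F_{T,1}|^2=1$, so by \eqref{eq:charge} the covariance error is a constant multiple of
\[
v-\E|F_{T,2}|^2=\ell!\sum_{k\in\mathbb Z}\Bigl(1\wedge\frac{|k|}T\Bigr)\rho(k)^\ell.
\]
For $|k|<T$ we have $|k|\rho(k)/T\le CT^{-\beta}$. The terms with $|k|\ge T$ contribute at most $CT^{1-\ell\beta}\le CT^{-\beta}A_{\ell-1}$. This proves the last estimate.
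\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fgn}]
Up to conjugation, the only resonance is $(2;1,\ldots,1)$, of length $\ell$. By \eqref{eq:charge}, all third moments vanish, except for the resonant ones when $\ell=2$. Lemma~\ref{lem:fgn} gives
\[
R_\C(F_T,\Sigma_\infty)\asymp T^{(1-\ell\beta)/2}+T^{-\beta}A_{\ell-1}(T).
\]
The second term has order $T^{-\beta}$, $T^{-\beta}\log T$ or $T^{1-\ell\beta}$, according as $(\ell-1)\beta$ is greater than, equal to or less than $1$. If $(\ell-2)\beta\ge1$, the sum therefore has order $T^{-\beta}$. If $(\ell-2)\beta<1$, the second term is negligible with respect to the first. Hence $R_\C(F_T,\Sigma_\infty)\asymp\tau(T)\to0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
If $\ell\ge4$ and $(\ell-2)\beta<1$, then \eqref{eq:nonresonant} and Lemma~\ref{lem:fgn} show that $\cK_4(\widetilde F_T,\Sigma_\infty)=o(\tau(T))$. For example, when $\ell=4$ and $H=17/20$, every moment of order at most four is within $O(T^{-1/5})$ of its limit, while the total variation distance has the exact order $T^{-1/10}$.
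\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BCP} V. Bally, L. Caramellino and G. Poly, Regularization lemmas and convergence in total variation, \emph{Electron. J. Probab.} 25 (2020).

\bibitem{BKS} A. Basse-O'Connor, D. Kramer-Bang and C. Svendsen, Fourth-moment theorems for sums of multiple integrals, arXiv:2502.03596.

\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati, Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants, \emph{ALEA} 9 (2012).

\bibitem{Campese} S. Campese, Optimal convergence rates and one-term Edgeworth expansions for multidimensional functionals of Gaussian fields, \emph{ALEA} 10 (2013).

\bibitem{Chen} H. Chen, Optimal rate of convergence for vector-valued Wiener--It\^o integral, arXiv:2303.03047.

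\bibitem{CCL} H. Chen, Y. Chen and Y. Liu, Optimal Gaussian approximation for complex Wiener--It\^o integrals, arXiv:2610.04532.

\bibitem{CCLreal} H. Chen, Y. Chen and Y. Liu, Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors, arXiv:2609.07066.

\bibitem{CL} Y. Chen and Y. Liu, On the fourth moment theorem for complex multiple Wiener--It\^o integrals, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 20 (2017).

\bibitem{ChenLi} Z. Chen and X.-D. Li, Rate of convergence for the Wiener--It\^o chaos in $W_p$ for $1\le p<\infty$, arXiv:2611.11408.

\bibitem{ENP} M. Ebina, I. Nourdin and G. Peccati, Optimal local central limit theorems on Wiener chaos, arXiv:2511.21496.

\bibitem{HMP} R. Herry, D. Malicet and G. Poly, Superconvergence phenomenon in Wiener chaoses, \emph{Ann. Probab.} 52 (2024).

\bibitem{Ito} K. It\^o, Complex multiple Wiener integral, \emph{Japan. J. Math.} 22 (1952).

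\bibitem{JM} G. S. James and A. J. Mayne, Cumulants of functions of random variables, \emph{Sankhy\=a Ser. A} 24 (1962).

\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati, Stein's method, logarithmic Sobolev and transport inequalities, \emph{Geom. Funct. Anal.} 25 (2015).

\bibitem{Man} P. Mansanarez, Edgeworth expansion on sums of Wiener chaos, arXiv:2611.19528.

\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan, Edgeworth expansion on Wiener chaos, arXiv:2510.14002.

\bibitem{NoNo} S. Noreddine and I. Nourdin, On the Gaussian approximation of vector-valued multiple integrals, \emph{J. Multivariate Anal.} 102 (2011).

\bibitem{NN} I. Nourdin and D. Nualart, Fisher information and the fourth moment theorem, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).

\bibitem{NPbook} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

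\bibitem{NP15} I. Nourdin and G. Peccati, The optimal fourth moment theorem, \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{NPR} I. Nourdin, G. Peccati and A. R\'eveillac, Multivariate normal approximation using Stein's method and Malliavin calculus, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010).

\bibitem{NPS} I. Nourdin, G. Peccati and Y. Swan, Entropy and the fourth moment phenomenon, \emph{J. Funct. Anal.} 266 (2014).

\bibitem{NR} I. Nourdin and J. Rosi\'nski, Asymptotic independence of multiple Wiener--It\^o integrals and the resulting limit laws, \emph{Ann. Probab.} 42 (2014).

\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{NuPe} D. Nualart and G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, \emph{Ann. Probab.} 33 (2005).

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).

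\bibitem{PTq} G. Peccati and M. S. Taqqu, \emph{Wiener Chaos: Moments, Cumulants and Diagrams}, Springer, 2011.

\bibitem{PT} G. Peccati and C. A. Tudor, Gaussian limits for vector-valued multiple stochastic integrals, in \emph{S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. 1857, Springer, 2005.

\end{thebibliography}

\end{document}
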